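# Autoequivalences of the Derived Category of a K3 Surface over an Arbitrary Field and in Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** The autoequivalences of the derived category of a complex K3 surface induce a subgroup of index two in the Hodge isometries of the Mukai lattice. We determine the image for a K3 surface over any field, and for any smooth projective family over a normal base. Over a subfield of $\mathbf C$, its index in the Galois-equivariant Hodge isometries is exactly twice the order of the Amitsur group. We deduce that two K3 surfaces are derived equivalent over such a field if and only if their Mukai lattices are equivariantly Hodge isometric. The index is bounded independently of the field. For Picard number one and degree $2n$ the optimal bound is $2\gcd(n+2,12)$.

**Table of Contents**

- §0 Introduction – Background and motivation
- §1 Statements of main results
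- §2 Twisted equivalences and their Brauer classes
- §3 Moduli of sheaves and Proofs of Theorems 1.3 and 1.5
- §4 The Amitsur group and Proof of the bounds in Theorem 1.6
- §5 K3 surfaces with large index

## §0. Introduction – Background and motivation

The new results of this paper are Theorems 1.3, 1.5, 1.6 and Corollary 1.4.

Let $X$ be a complex projective K3 surface. Building on work of Mukai [Mu] and Orlov [Or], Hosono, Lian, Oguiso and Yau [HLOY, Theorem 1.6] proved that the image of
$$ch:\operatorname{Auteq}D(X)\to O_{Hodge}(\tilde H(X,\mathbf Z))$$
has index at most two (see also [Pl]). Huybrechts, Macrì and Stellari [HMS] showed that the index is exactly two, as conjectured by Szendrői [Sz]. There are versions for twisted K3 surfaces [HS], [Re] and in positive characteristic [LO1], [LO2], [Br]. Guo and Zhang [GZ] recently lifted Hodge isometries to Kuznetsov components of cubic fourfolds. For the kernel of $ch$ see [BB], [FLL].

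These results concern an algebraically closed field. The study of derived equivalent K3 surfaces over other fields was taken up by Hassett and Tschinkel [HT]. An equivalence defined over a field $K$ commutes with the Galois group, and an equivalence of families commutes with the monodromy. This leads to two problems:

a) find the isometries which are induced by equivalences defined over the base;

b) decide from cohomology whether two K3 surfaces are derived equivalent over the base.

We solve both in characteristic zero. In positive characteristic we reduce both to the algebraically closed case. The natural guess for a), that the image has index two in the equivariant Hodge isometries, is false already over $\mathbf R$. The defect is measured exactly by the invariant divisor classes which are not represented by line bundles (**Theorem 1.3**). For b) there is no defect (**Theorem 1.5**). Finally we bound the index (**Theorem 1.6**).

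We follow the outline of [Mu], [Or], [HLOY]: move the image of the class of a point to a good position, form a moduli space of sheaves, and apply the Torelli theorem. That relative moduli spaces give relative, possibly twisted, equivalences is due to [BM], [Ca]. Two steps of this outline fail over a general base.

First, the usual criterion for a moduli space to be fine uses a rational point, and the usual normalizations use line bundles which may not exist. We allow twisted line bundles, and compute the total twist from the isometry alone.

Second, [HLOY] adjusts the ample cone by reflections in $(-2)$-curves. These curves need not be defined over the base, and may occur only in special fibers. We instead choose the Mukai vector so that the natural polarization of the moduli space already lies in the required chamber.

## §1. Statements of main results

### (1-1) K3 surfaces over a base

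Throughout, $S$ is a normal, integral, separated, excellent noetherian scheme with function field $K$. The case $S=\operatorname{Spec}K$, for any field $K$, is included. Put $G=\operatorname{Aut}(\bar K/K)$ and fix a prime $\ell\ne\operatorname{char}K$.

A *K3 surface over $S$* is a smooth projective morphism $X\to S$ whose geometric fibers are K3 surfaces. We write $\bar X=X_{\bar K}$. The group $G$ acts on
$$\tilde H(X)=H^0(\bar X,\mathbf Q_\ell)\oplus H^2(\bar X,\mathbf Q_\ell(1))\oplus H^4(\bar X,\mathbf Q_\ell(2))$$
and preserves the Mukai pairing $\langle(a,b,c),(a',b',c')\rangle=b\cdot b'-ac'-a'c$.

Let $P(X)=\operatorname{Pic}(\bar X)^G$, and let $P_0(X)\subset P(X)$ consist of the classes of line bundles on $X$. The quotient
$$\operatorname{Am}(X)=P(X)/P_0(X)$$
is the *Amitsur group* (cf. [Li]). Set $\Lambda(X)=\mathbf Z\oplus P(X)\oplus\mathbf Z\subset\tilde H(X)$. Let $N(X)\subset\Lambda(X)$ be the group of Mukai vectors of perfect complexes on $X$. For $L\in P(X)$ put
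$$q(L)=\tfrac12L^2,\qquad v(L)=(1,L,q(L)+1),\qquad t_L(a,b,c)=(a,\ b+aL,\ c+b\cdot L+aq(L)).$$

**Definition 1.1.** Let $X,Y$ be K3 surfaces over $S$.

1) An *$S$-equivalence* from $Y$ to $X$ is a perfect complex on $Y\times_SX$ which is the kernel of an equivalence on every geometric fiber. For $Y=X$ their isomorphism classes form a group $\operatorname{Auteq}D(X/S)$.

2) An isometry $\varphi:\tilde H(Y)\to\tilde H(X)$ is *geometric* if it is induced by an equivalence $D(\bar Y)\to D(\bar X)$. It is *admissible* if it is geometric and commutes with $G$. For $Y=X$ the admissible isometries form a group $O_{adm}(X)$.

An $S$-equivalence induces an admissible isometry. For $S=\operatorname{Spec}K$, the $S$-equivalences are the $K$-linear exact equivalences [Or].

**Theorem 1.2 ([HLOY], [HMS]).** *Fix an embedding $\bar K\subset\mathbf C$. The geometric isometries are the Hodge isometries $\tilde H(Y_{\mathbf C},\mathbf Z)\to\tilde H(X_{\mathbf C},\mathbf Z)$ which preserve the orientation of the positive four-planes.*

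(A kernel over $\mathbf C$ spreads out and specializes to one over $\bar K$ with the same action on cohomology.)

### (1-2) The image of the autoequivalences

An admissible isometry $\varphi$ maps $\Lambda(Y)$ onto $\Lambda(X)$. Write $u=\varphi(1,0,1)=(r,D,s)$ and $\varphi(0,0,1)=(r',D',s')$, and define
$$L_\varphi=\big(s'-r'-q(D')\big)\,D-\langle u,v(D')\rangle\,D'\ \in P(X).\tag{1.1}$$

**Theorem 1.3 (Main Theorem 1).** *Let $\varphi:\tilde H(Y)\to\tilde H(X)$ be admissible. Then $t_{-L_\varphi}\circ\varphi$ is induced by an $S$-equivalence. Moreover, the following are equivalent:*

1) *$\varphi$ is induced by an $S$-equivalence;*
2) *$\varphi(N(Y))=N(X)$;*
3) *$L_\varphi\in P_0(X)$.*

*The map $\varphi\mapsto L_\varphi$ gives an exact sequence of groups*
$$\operatorname{Auteq}D(X/S)\xrightarrow{\ ch\ }O_{adm}(X)\longrightarrow\operatorname{Am}(X)\longrightarrow0 .$$

**Corollary 1.4.** *Let $\bar K\subset\mathbf C$, and let $O_{Hodge}^G$ be the group of Hodge isometries of $\tilde H(X_{\mathbf C},\mathbf Z)$ which commute with $G$. The image of $ch$ is normal in $O^G_{Hodge}$, with quotient $\operatorname{Am}(X)\rtimes\mathbf Z/2$, where $\mathbf Z/2$ acts by $-1$. In particular*
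$$[\,O^G_{Hodge}:ch(\operatorname{Auteq}D(X/S))\,]=2\,|\operatorname{Am}(X)|.$$

**Remark.** The group $\operatorname{Am}(X)$ vanishes if $X\to S$ has a section or if $H^2(S,\mathbf G_m)=0$ (Lemma 2.1). For $S=\operatorname{Spec}\mathbf C$ we recover the index two. Over a finite field, every geometric isometry commuting with Frobenius is induced by an equivalence defined over that field.

### (1-3) The derived Torelli theorem over a base

For $\bar K\subset\mathbf C$, let $T(X/S)$ be the orthogonal complement of $P(X)$ in $H^2(X_{\mathbf C},\mathbf Z)$. It is a Hodge structure, and $G$ acts on $T(X/S)\otimes\mathbf Q_\ell$.

**Theorem 1.5 (Main Theorem 2).** *For K3 surfaces $X,Y$ over $S$ the following are equivalent:*

1) *there is an $S$-equivalence from $Y$ to $X$;*
2) *the generic fibers $X_K$ and $Y_K$ are derived equivalent over $K$;*
3) *there is an admissible isometry $\tilde H(Y)\to\tilde H(X)$;*
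4) *$Y$ is isomorphic over $S$ to a fine moduli space of stable sheaves on the fibers of $X$.*

*If $\bar K\subset\mathbf C$, they are also equivalent to each of:*

5) *there is a $G$-equivariant Hodge isometry $\tilde H(Y_{\mathbf C},\mathbf Z)\to\tilde H(X_{\mathbf C},\mathbf Z)$;*
6) *there is a $G$-equivariant Hodge isometry $T(Y/S)\to T(X/S)$.*

For $S=\operatorname{Spec}\mathbf C$ this is the theorem of Mukai and Orlov. By 2), any two smooth projective models over $S$ of one K3 surface are derived equivalent over $S$, whatever the dimension of $S$.

### (1-4) The size of the index

For $\bar K\subset\mathbf C$ we denote by $i(X)$ the index in Corollary 1.4.

**Theorem 1.6 (Main Theorem 3).**

1) *$\operatorname{Am}(X)$ is killed by $12$. If $\operatorname{char}K\neq2$, its order divides $3\cdot2^{13}$. So $i(X)$ divides $3\cdot 2^{14}$.*
2) *If $P(X)=\mathbf Zh$ with $h^2=2n$, then $i(X)$ divides $2\gcd(n+2,12)$. For every $n\ge1$, equality holds for some K3 surface of degree $2n$ and geometric Picard number one over a subfield of $\mathbf C$.*
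3) *There is a K3 surface over a subfield of $\mathbf C$ with $i(X)$ divisible by $2^{11}$.*

Thus in Picard number one the optimal uniform bound is $24$. Without a condition on the Picard number it lies between $2^{11}$ and $3\cdot2^{14}$; we have not determined it.

## §2. Twisted equivalences and their Brauer classes

### (2-1) Various equivalences

Let $b\in H^2_{\text{ét}}(S,\mathbf G_m)$. A *$b$-twisted complex* on an $S$-scheme is a perfect complex of weight one on the pullback of a $\mathbf G_m$-gerbe of class $b$ (cf. [Ca]). Twists add under tensor products, change sign under duals, and are preserved by direct images along smooth proper $S$-morphisms. A $b$-twisted line bundle on $S$ exists only if $b=0$, and in that case twisted complexes are ordinary ones. Over $\bar K$ the twist disappears.

**Lemma 2.1.** *We have $P(X)=\operatorname{Pic}_{X/S}(S)$. There is a homomorphism $\beta:P(X)\to H^2(S,\mathbf G_m)$ with kernel $P_0(X)$ such that each $L$ is represented by a $\beta(L)$-twisted line bundle on $X$. It vanishes if $X\to S$ has a section.*

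*Proof.* The scheme $\operatorname{Pic}_{X/S}$ is a disjoint union of projective $S$-schemes. They are unramified, hence finite, because $H^1(\mathcal O)=0$ on the fibers. So $P(X)=\operatorname{Pic}_{X/S}(K)$. The closure of a $K$-point is finite and birational over the normal scheme $S$, so it is a section.

Let $\beta(L)$ be the class of the gerbe of line bundles representing $L$. This is the boundary map of the Leray spectral sequence for $\mathbf G_m$, and the assertions follow. ∎

We define *$b$-twisted $S$-equivalences* as in Definition 1.1, using $b$-twisted complexes. Let $\mathcal I_b$ denote the collection of isometries which they induce. These isometries are admissible, since the Galois conjugates of the kernel on $\bar Y\times\bar X$ are isomorphic to each other. Convolving and dualizing kernels gives
$$\mathcal I_b\circ\mathcal I_{b'}\subset\mathcal I_{b+b'},\qquad\mathcal I_b^{-1}=\mathcal I_{-b}.\tag{2.1}$$
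We use four basic examples.

1) *The shift functor* gives $-\mathrm{id}\in\mathcal I_0$.

2) *An isomorphism* $f:Y\to X$ over $S$ gives $f_*\in\mathcal I_0$.

3) *Tensoring by a twisted line bundle* gives $t_L\in\mathcal I_{\beta(L)}$ for every $L\in P(X)$.

4) *The switching functor* of [HLOY], whose kernel is the ideal sheaf of the diagonal in $X\times_SX$, gives $j\in\mathcal I_0$, where $j(a,b,c)=(c,-b,a)$.

### (2-2) Results over algebraically closed fields

The following two theorems are known in every characteristic.

**Theorem 2.2.** *Let $Y,M$ be K3 surfaces over an algebraically closed field. Let $\eta:\tilde H(Y)\to\tilde H(M)$ be a geometric isometry which fixes $(1,0,0)$ and $(0,0,1)$ and sends some ample class to plus or minus an ample class. Then the sign is plus, and $\eta=f_*$ for a unique isomorphism $f:Y\to M$.*

The sign is given by preservation of orientation ([HMS], [Br, Theorem 8.1]). Existence is the Torelli theorem over $\mathbf C$, and [LO2, Theorem 1.2] in general. Uniqueness holds because automorphisms act faithfully on $H^2(\mathbf Q_\ell)$ [Ke, Theorem 1.4].

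**Theorem 2.3 ([Mu], [Or], [LO1, §3]).** *Let $Z$ be a K3 surface over an algebraically closed field. Let $v=(r,D,s)$ be isotropic, with $r>0$, $\gcd(r,s)=1$ and $D$ ample. The moduli space of Gieseker stable sheaves for the polarization $D$ with Mukai vector $v$ is a K3 surface, and a universal sheaf is the kernel of an equivalence.*

In positive characteristic, non-emptiness follows from [Mu, Theorem 5.4] by lifting $(Z,D)$ [De] and using properness of the relative moduli space [La].

### (2-3) The twist is determined by the isometry

**Lemma 2.4.** *Let $\mathcal F$ be a $b$-twisted complex on $X$ with Mukai vector $u=(r,D,s)$ on $\bar X$. Then $rb=\beta(D)$, and*
$$\langle u,v(L)\rangle\,(b-\beta(L))=0\qquad\text{for all }L\in P(X).$$

*Proof.* The determinant of $\mathcal F$ is an $rb$-twisted line bundle representing $D$. The direct image of $\mathcal F\otimes L^{-1}$ on $S$ is $(b-\beta(L))$-twisted and has rank $-\langle u,v(L)\rangle$. Its determinant is a twisted line bundle on $S$, so the twist of this determinant is zero. ∎

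For $\mathcal F=\mathcal O_X$ this is the classical relation
$$(q(L)+2)\,\beta(L)=0.\tag{2.2}$$
Applied to $2L$ it gives $(8q(L)+4)\beta(L)=0$. Subtracting this from eight times (2.2), we get
$$12\,P(X)\subset P_0(X).\tag{2.3}$$

**Proposition 2.5.** *If $\varphi:\tilde H(Y)\to\tilde H(X)$ lies in $\mathcal I_b$, then $b=\beta(L_\varphi)$.*

*Proof.* Use the notation of (1.1) and put $a=s'-r'-q(D')$. Then
$$(r',D',s')=(r'-1)\,v(0)+v(D')+a\,(0,0,1).$$
Pair this with $u$. Since $\langle(1,0,1),(0,0,1)\rangle=-1$, we obtain
$$-1=(r'-1)\langle u,v(0)\rangle+\langle u,v(D')\rangle-ar .$$
The transform of $\mathcal O_Y$ is a $b$-twisted complex with Mukai vector $u$. Multiply the last equality by $b$ and apply Lemma 2.4 to each term. The result is $-b=\langle u,v(D')\rangle\beta(D')-a\beta(D)=-\beta(L_\varphi)$. ∎

## §3. Moduli of sheaves and Proofs of Theorems 1.3 and 1.5

### (3-1) A normal form

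Let $A(X)\subset P(X)_{\mathbf R}$ be the convex cone generated by the relatively ample line bundles. It is open. Indeed, (2.3) holds, and $mH+L$ is relatively ample for $m\gg0$ whenever $H$ is. Every rational point of $A(X)$ has a positive multiple which is a relatively ample line bundle.

By the Hodge index theorem, $P(X)$ is non-degenerate with one positive direction. We shall also use that a non-empty open cone meets every coset of a subgroup of finite index in $P(X)$.

**Proposition 3.1.** *Let $\varphi:\tilde H(Y)\to\tilde H(X)$ be admissible. There is a composition $g$ of isometries $-\mathrm{id}$, $j$ and $t_L$ $(L\in P(X))$ such that $v=g\varphi(0,0,1)=(r,D,s)$ satisfies:*

1) *$r>0$ and $\gcd(r+s,6r)=1$;*
2) *$D\in A(X)$;*
3) *$g\varphi(0,h,0)\equiv\pm(0,D,2s)\bmod\mathbf Qv$ for some rational $h\in A(Y)$.*

*Proof.* We modify $\varphi$ several times, always writing $v=\varphi(0,0,1)=(r,D,s)$. Since $v$ is isotropic, $rs=q(D)$.

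*Step 1: we may assume $r>0$.* If $r=s=0$, choose $L$ with $D\cdot L\neq0$ and apply $t_L$, which makes $s\ne0$. If $r=0$ and $s\neq0$, apply $j$. Then apply $-\mathrm{id}$ if necessary.

*Step 2: moving the ample cone of $Y$.* For $r\ne0$ the map
$$\theta_v:P(X)_{\mathbf R}\to v^\perp/\mathbf Rv,\qquad x\mapsto(0,\ x,\ x\cdot D/r)$$
is a bijective isometry, where $v^\perp$ is taken in $\Lambda(X)_{\mathbf R}$. So is the map $P(Y)_{\mathbf R}\to v^\perp/\mathbf Rv$ induced by $\varphi$. Put
$$C(\varphi)=\theta_v^{-1}\varphi\big(A(Y)\cup-A(Y)\big).$$
This is an open cone of vectors of positive square, stable under $-1$.

We compute how it changes. Since $t_L\theta_v=\theta_{t_Lv}$, we have $C(t_L\varphi)=C(\varphi)$. Suppose next that $s\neq0$. Modulo $jv=(s,-D,r)$,
$$j\theta_v(x)=\Big(\frac{x\cdot D}{r},-x,0\Big)\equiv\Big(0,\ -x+\frac{x\cdot D}{rs}D,\ -\frac{x\cdot D}s\Big).$$
As $rs=D^2/2$, this shows
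$$C(j\varphi)=R_D\,C(\varphi),\qquad\text{where }R_y(x)=-x+\frac{2\,x\cdot y}{y^2}\,y .$$

Choose $H\in A(X)$ and $c\in C(\varphi)$ with $H^2=c^2$ and $H\cdot c>0$. For $y=H+c$ we have $y^2=2\,c\cdot y>0$, and so $R_y(c)=H$. Hence
$$\{y\in P(X)_{\mathbf R}\mid y^2>0,\ R_y(c)\in A(X)\}$$
is a non-empty open cone. It contains a vector $D+rL$ with $L\in P(X)$.

Replace $\varphi$ by $jt_L\varphi$. The new rank is $q(D+rL)/r>0$, and now $C(\varphi)\cap A(X)\neq\emptyset$.

*Step 3: the congruence condition.* The sum of the first and last entries of $t_Lv$ is
$$\chi_L=r+s+D\cdot L+rq(L).$$
For a prime $p$, its residue modulo $p$ depends only on $L$ modulo $pP(X)$. We claim that this residue is non-zero for some $L$.

If $p\nmid r$, choose $L$ with $D+rL\in pP(X)$. Then $r\chi_L=r^2+q(D+rL)\not\equiv0$.

If $p\mid r$, write $\varphi(1,0,0)=(r_1,D_1,s_1)$. Pairing with $v$ gives $D\cdot D_1-rs_1-r_1s=-1$. So $p$ does not divide both $s$ and $D\cdot D_1$, and either $L=0$ or $L=D_1$ works.

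By the Chinese remainder theorem, $\chi_L$ is prime to $6r$ for all $L$ in some coset of $6rP(X)$. Choose $L$ in this coset with $D+rL\in C(\varphi)\cap A(X)$, and replace $\varphi$ by $t_L\varphi$. Now 1) and 2) hold. Since $D\in C(\varphi)$ and $\theta_v(D)=(0,D,2s)$, so does 3). ∎

### (3-2) The relative moduli space

**Proposition 3.2.** *Let $v=(r,D,s)\in\Lambda(X)$ be isotropic and satisfy 1) and 2) of Proposition 3.1. The stable sheaves with Mukai vector $v$ on the fibers of $X$, for the polarization $D$, have a fine moduli space $M$. It is a K3 surface over $S$, and the universal sheaf is an $S$-equivalence from $M$ to $X$.*

*The induced isometry $\psi$ satisfies $\psi(0,0,1)=v$, and the $H^2$-component of $\psi^{-1}(0,D,2s)$ lies in $\pm A(M)$.*

*Proof.* By (2.3) there is a relatively ample line bundle $\mathcal O(1)$ representing $12D$. Take the relative moduli space of Gieseker semistable sheaves with the Hilbert polynomial of $v$. It is projective over $S$ [La].

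The rank $r$ and the Euler characteristic $r+s$ are coprime, so all these sheaves are stable. The moduli stack is therefore a $\mathbf G_m$-gerbe over the moduli space. The section $D$ is open and closed in $\operatorname{Pic}_{X/S}$, which is unramified and separated over $S$. Let $M$ be its inverse image under the determinant map.

*Smoothness.* For a stable sheaf $E$ on a geometric fiber, the trace $\operatorname{Ext}^2(E,E)\to H^2(\mathcal O)$ is dual to the inclusion of the scalars in $\operatorname{End}E$. So it is an isomorphism. It sends the obstruction to deforming $E$ to the obstruction to deforming $\det E$ [HL, §4.5]. The latter vanishes because $D$ is a section of $\operatorname{Pic}_{X/S}$. Thus $M\to S$ is smooth, and by Theorem 2.3 it is a K3 surface over $S$.

*The universal sheaf.* The determinants of cohomology of $E$ and of $E\otimes\Omega^1_{X/S}$ are line bundles on the gerbe. Since $c_2=24$, their weights are
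$$r+s\qquad\text{and}\qquad2(r+s)-24r .$$
These are coprime by 1). So the gerbe carries a line bundle of weight one and is trivial (cf. [Mu, Theorem A.6]). Hence there is a universal sheaf $\mathcal E$ on $M\times_SX$. By Theorem 2.3 it is an $S$-equivalence, and $\psi(0,0,1)=v$ by construction.

*The polarization.* Let $\chi(m)$ be the Hilbert polynomial and $\pi$ the projection to $M$. By the construction of $M$ as a GIT quotient ([HL, §4.3, §8.1], [La]), the line bundle
$$\lambda=\det(\pi_*\mathcal E(m'))^{\chi(m)}\otimes\det(\pi_*\mathcal E(m))^{-\chi(m')}$$
is relatively ample for $m'\gg m\gg0$.

The inverse equivalence has kernel $\mathcal E^\vee[2]$ on the fibers. By Serre duality, $-c_1(\lambda)$ is therefore the $H^2$-component of $\psi^{-1}(w)$, where
$$w=\chi(m)\,v(-12m'D)-\chi(m')\,v(-12mD).$$
The vector $w$ is orthogonal to $v$ and lies in the span of $(1,0,0)$, $(0,D,0)$, $(0,0,1)$. So it is a rational combination of $v$ and $(0,D,2s)$. As $\psi^{-1}(v)=(0,0,1)$ has no $H^2$-component, the last assertion follows. ∎

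### (3-3) Proofs

**Proposition 3.3.** *Every admissible $\varphi:\tilde H(Y)\to\tilde H(X)$ can be written as*
$$\varphi=g^{-1}\circ\psi\circ t_L\circ f_*,$$
*where $g$ is as in Proposition 3.1, $(M,\psi)$ is as in Proposition 3.2, $L\in P(M)$, and $f:Y\to M$ is an isomorphism over $S$.*

*Proof.* Take $g,v,h$ from Proposition 3.1, and $M,\psi$ from Proposition 3.2. The admissible isometry $\psi^{-1}g\varphi$ fixes $(0,0,1)$. The image of $(1,0,0)$ is isotropic and pairs to $-1$ with $(0,0,1)$. So it equals $(1,L,q(L))$ for some $L\in P(M)$.

Then $\eta=t_{-L}\psi^{-1}g\varphi$ fixes both vectors. By the two propositions, $h'=\eta(h)$ lies in $\pm A(M)$. By Theorem 2.2, $h'\in A(M)$, and $\eta=\bar f_*$ for a unique isomorphism $\bar f:\bar Y\to\bar M$. Since $\eta$ commutes with $G$, every Galois conjugate of $\bar f$ also induces $\eta$, and hence equals $\bar f$.

After scaling, $h$ and $h'$ are classes of relatively ample line bundles. The scheme
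$$I=\operatorname{Isom}_S\big((Y,h),(M,h')\big)$$
is finite and unramified over $S$. Indeed, it is proper by the theorem of Matsusaka and Mumford [MM], and K3 surfaces have no vector fields (see [Ri]). The $G$-invariant point $\bar f\in I(\bar K)$ is thus a $K$-point. Since $S$ is normal, it extends to a section $f$. ∎

*Proof of Theorem 1.3.* By Proposition 3.3 and (2.1), $\varphi$ lies in $\mathcal I_b$ for some $b$. By Proposition 2.5, $b=\beta(L_\varphi)$. Hence $\varphi_0=t_{-L_\varphi}\varphi$ lies in $\mathcal I_0$. This proves the first assertion and 3) ⇒ 1). The implication 1) ⇒ 2) is clear.

Assume 2). Since also $\varphi_0(N(Y))=N(X)$, the isometry $t_{L_\varphi}$ preserves $N(X)$. So $v(L_\varphi)=t_{L_\varphi}(1,0,1)$ is the Mukai vector of a perfect complex on $X$. The determinant of this complex represents $L_\varphi$, which gives 3).

Finally, $\varphi\mapsto\beta(L_\varphi)$ is a homomorphism on $O_{adm}(X)$ by (2.1) and Proposition 2.5. Its image is $\beta(P(X))\cong\operatorname{Am}(X)$, because $L_{t_L}=L$. Its kernel is the image of $ch$, by 1) ⇔ 3). ∎

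*Proof of Corollary 1.4.* The involution $\iota_2(a,b,c)=(a,-b,c)$ lies in $O^G_{Hodge}$ and reverses the orientation. By Theorem 1.2, $O^G_{Hodge}=O_{adm}(X)\rtimes\langle\iota_2\rangle$.

Dualizing complexes shows that $\iota_2$ preserves $N(X)$. So it normalizes the image of $ch$, by Theorem 1.3. Since $\iota_2t_L\iota_2=t_{-L}$, it acts on $\operatorname{Am}(X)$ by $-1$. ∎

*Proof of Theorem 1.5.* The implications 1) ⇒ 2) ⇒ 3) follow by base change. Proposition 3.3 gives 3) ⇒ 4). The universal sheaf of a proper, fine, two-dimensional moduli space on a K3 surface defines an equivalence ([Mu], [Or], [LO1]), so 4) ⇒ 1).

Let $\bar K\subset\mathbf C$. Then 3) ⇔ 5) by Theorem 1.2, after composing with $\iota_2$ if necessary. An isometry as in 5) maps $\Lambda(Y)$ onto $\Lambda(X)$, and restricting to orthogonal complements gives 6).

Conversely, $\Lambda(X)$ contains a hyperbolic plane. So an isometry as in 6) extends to the Mukai lattices by [Ni, Theorem 1.14.4]. The extension maps $\Lambda(Y)$ to $\Lambda(X)$. These lattices consist of $G$-invariant Hodge classes, so the extension satisfies 5). ∎

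**Remark.** The factorization in Proposition 3.3 uses the switching functor at most twice and uses no $(-2)$-curves. So its length is bounded independently of $X$ and $\varphi$, also for $S=\operatorname{Spec}\mathbf C$.

## §4. The Amitsur group and Proof of the bounds in Theorem 1.6

Write $P=P(X)$. By (2.2), the order of $L$ in $\operatorname{Am}(X)$ divides $q(L)+2$. By (2.3) it also divides $12$. Together with Corollary 1.4, this proves the bound in 2). It also shows that
$$\operatorname{Am}(X)\cong(\mathbf Z/3)^c\oplus(\mathbf Z/4)^e\oplus(\mathbf Z/2)^{a-e}$$
for some integers $c\ge0$ and $a\ge e\ge0$. For 1) it suffices to show $c\le1$, $a\le11$ and $e\le2$.

Suppose $c\ge2$. Then there are $L,L'\in P$ such that $L$, $L'$ and $L\pm L'$ all have order divisible by $3$. So $q\equiv1\bmod3$ on these four classes. This contradicts $q(L+L')+q(L-L')=2q(L)+2q(L')$.

For the other two bounds we may assume $a\ge3$. The form $q$ is even on each class with non-zero image in $\operatorname{Am}(X)/2\operatorname{Am}(X)$. So $q\bmod2$ vanishes on at least $7/8$ of $P/2P$. A non-zero quadratic form over $\mathbf F_2$ is non-zero on at least a quarter of all vectors. Hence $q$ is even on all of $P$, and so is the intersection form.

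For $\operatorname{char}K\ne2$ the lattice $P\otimes\mathbf Z_2$ is primitive in the unimodular lattice $H^2(\bar X,\mathbf Z_2(1))$ of rank $22$. Thus $P/2P$ is a totally isotropic subspace of a non-degenerate space of dimension $22$. This gives $a\le\operatorname{rk}P\le11$.

Suppose $e\geq3$. Choose $L_1,L_2,L_3$ mapping to generators of three summands $\mathbf Z/4$. If $x_1,x_2,x_3$ are not all even, then $\sum x_iL_i$ has order $4$, so $q(\sum x_iL_i)\equiv2\bmod4$. The integral form $q/2$ then reduces to an anisotropic ternary form over $\mathbf F_2$. This is impossible by the Chevalley–Warning theorem. ∎

## §5. K3 surfaces with large index

It remains to construct the examples in Theorem 1.6. The constructions in this section are of a standard kind, and we claim no priority for the Brauer classes themselves.

### 1) The generic member

Let $\Pi$ be $\langle2n\rangle$ or $U(2)\oplus E_8(-2)$. Fix $h\in\Pi$ with $h^2>0$, taken to be a generator in the first case. A *$\Pi$-polarized* K3 surface over a field $k\supset\mathbf C$ is a K3 surface $X$ over $k$ with a primitive embedding $\Pi\subset P(X)$ for which $h$ is ample.

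**Lemma 5.1.** *There is a $\Pi$-polarized K3 surface $X_{gen}$ over a finitely generated extension $K$ of $\mathbf C$, with $\operatorname{Pic}(\bar X_{gen})=\Pi$ and the following property. For every $\Pi$-polarized $X$ and every $L\in\Pi$, the order of $L$ in $\operatorname{Am}(X)$ divides its order in $\operatorname{Am}(X_{gen})$.*

*Proof.* The lattice $\Pi$ has a unique primitive embedding in the K3 lattice, and its complement contains $U$. So the moduli stack of $\Pi$-polarized K3 surfaces is smooth and irreducible, and its very general member has Picard lattice $\Pi$ [Do].

Let $B$ parametrize such surfaces together with a projective embedding by $|12h|$. It is a principal $PGL$-bundle over the stack, hence a smooth irreducible variety. Let $X_{gen}$ be the generic fiber of the universal family, over $K=\mathbf C(B)$.

By (2.3), the class $12h$ is represented by a line bundle on every $\Pi$-polarized $X$ over $k$. So $X$ is the fiber over a $k$-point of $B$. The map $\beta$ commutes with base change, and $H^2(B,\mathbf G_m)\to\operatorname{Br}(K)$ is injective since $B$ is regular. The claim follows. ∎

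The field $\bar K$ has the cardinality of the continuum, so it embeds in $\mathbf C$ as an abstract field.

### 2) Picard number one

Let $k=\mathbf C(x,y)$. Let $B_m$ be the Severi–Brauer variety of the symbol algebra $(x,y)_m$. It is a form of $\mathbf P^{m-1}$, and its hyperplane class has an obstruction $\alpha_m\in\operatorname{Br}(k)$ of order $m$. We have $2\alpha_4=\alpha_2$.

In each example below, $H_1,H_2$ are the hyperplane classes pulled back from the two factors. General members exist over $k$ by Bertini's theorem.

a) *$n=3c+1$ with $c\ge0$.* Let $X\subset\mathbf P^1\times B_3$ be a general anticanonical divisor. Then $H_1^2=0$, $H_1\cdot H_2=3$ and $H_2^2=2$. The class $h=cH_1+H_2$ has square $2n$, and $\beta(h)=\alpha_3$ has order $3$.

b) *$n=4c+2$ with $c\ge0$.* On $B_2\times B_4$ the class of bidegree $(1,2)$ has obstruction $\alpha_2+2\alpha_4=0$, so it is a line bundle. Let $X$ be the intersection of two general members of its linear system. Then $H_1^2=0$ and $H_1\cdot H_2=H_2^2=4$. The class $h=cH_1+H_2$ has square $2n$, and $\beta(h)=(2c+1)\alpha_4$ has order $4$.

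In a) and b), $h$ is primitive by the Lefschetz theorem. It is ample, also for $c=0$, because the second projection is finite. Indeed, three general plane cubics have no common zero, and neither do four general quadrics in $\mathbf P^3$.

c) *$n=2c$ with $c\ge1$.* Let $X$ be a double cover of $\mathbf P^1\times B_2$ branched along a smooth member of twice the anticanonical system. The ample class $h=cH_1+H_2$ has square $2n$, and $\beta(h)=\alpha_2$ has order $2$.

To see that $h$ is primitive in c), note that a class dividing $h$ is invariant under the covering involution. The ramification curve is connected, so such a class descends to $\mathbf P^1\times\mathbf P^1$ over $\bar k$. There the class $(c,1)$ is primitive.

By Lemma 5.1 for $\Pi=\langle2n\rangle$, the order of $h$ in $\operatorname{Am}(X_{gen})$ is divisible by each of the numbers $2,3,4$ which divides $n+2$. By §4 it equals $\gcd(n+2,12)$. This completes the proof of Theorem 1.6, 2). ∎

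**Remark.** Construction c) works over $\mathbf R$, with $B_2$ the conic without real points. Then $\operatorname{Am}(X)=\operatorname{Br}(\mathbf R)$ and $i(X)=4$. The Hodge isometry $t_{H_2}$ preserves the orientation and commutes with the Galois group, but it comes from no $\mathbf R$-linear autoequivalence.

### 3) Covers of Enriques surfaces

By [MN] there is a complex Enriques surface $Z$ with an automorphism $\sigma$ of finite order which acts trivially on $\operatorname{Num}(Z)$ but not on $\operatorname{Pic}(Z)$. So $\sigma^*F=F+K_Z$ for some $F\in\operatorname{Pic}(Z)$.

Let $\pi:X\to Z$ be the K3 cover, and let $\Gamma$ be the finite group of all lifts of powers of $\sigma$. It acts trivially on the primitive sublattice $\Pi=\pi^*\operatorname{Num}(Z)\cong U(2)\oplus E_8(-2)$. Take for $h$ the pullback of an ample class.

The line bundle $L=\pi^*F$ has no $\Gamma$-linearization. Otherwise it would descend to a $\sigma$-invariant line bundle on $Z$, equal to $F$ or $F+K_Z$. On the other hand, $2F$ is invariant under the cyclic group $\langle\sigma\rangle$, so $2L$ has a linearization. Hence the obstruction of $L$ in $H^2(\Gamma,\mathbf C^*)$ has order two.

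Let $V$ be a faithful representation of $\Gamma$, and twist $X$ by the Galois extension $\mathbf C(V)$ of $k=\mathbf C(V)^\Gamma$. We obtain a $\Pi$-polarized K3 surface over $k$ on which $\beta(L)$ is the image of this obstruction. The map $H^2(\Gamma,\mathbf C^*)\to\operatorname{Br}(k)$ is injective, since $\mathbf C(V)^*/\mathbf C^*$ is a permutation module. By Lemma 5.1, $\operatorname{Am}(X_{gen})$ has even order. So the image $W$ of $P_0(X_{gen})$ in $\Pi/2\Pi$ is a proper subspace.

Write $\Pi=E_{10}(2)$, where $E_{10}=U\oplus E_8(-1)$. Since $\Pi$ has no vectors of square $-2$, the ample cone of $\bar X_{gen}$ is the whole positive cone. Composing the embedding of $\Pi$ with the reflection in a root of $E_{10}$ therefore gives another $\Pi$-polarization of $X_{gen}$. By Lemma 5.1, $W$ is invariant under these reflections.

Suppose that $0\ne w\in W$. The lattice $E_{10}$ is unimodular and has a basis of simple roots with connected diagram. Some simple root $\delta$ pairs oddly with $w$, so $\delta\in W$. By connectedness all simple roots lie in $W$, which is a contradiction.

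Hence $W=0$, and $\operatorname{Am}(X_{gen})$ surjects onto $(\mathbf Z/2)^{10}$. By Corollary 1.4 this proves Theorem 1.6, 3). ∎
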